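\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the isoperimetric inequality for the magnetic Neumann problem with Aharonov-Bohm potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Colbois, Provenzano and Savo proved that the disk centered at the pole uniquely maximizes the first Neumann eigenvalue of the Aharonov-Bohm Laplacian among domains of given area in the Euclidean plane, the hyperbolic plane or a hemisphere. We give one short proof for the three geometries, including the case of equality. We cut the eigenfunction of the disk at its maximum and subtract a constant from the potential. After this, no monotonicity of the eigenfunction or of its energy density is needed. The proof also removes a hypothesis from the corresponding theorem on surfaces of revolution and gives a stability estimate.

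\section{Introduction}

Among domains of given volume, the ball has the largest first positive Neumann eigenvalue. This is due to Szeg\"o \cite{Sz} for simply connected plane domains and to Weinberger \cite{We} in general; see \cite{AB,Ba} for curved spaces. For the Laplacian with an Aharonov-Bohm potential of non-integer flux, the {\it lowest} Neumann eigenvalue can already be positive. The main theorem of Colbois, Provenzano and Savo \cite{CPS} says that it is largest for the disk centered at the pole. The purpose of this note is to simplify the proof of that theorem.

\smallskip

The proof in \cite{CPS} follows Weinberger. The radial eigenfunction $u$ of the disk is extended by its boundary value, and the numerator and denominator of the Rayleigh quotient are estimated separately. This requires two facts: $u$ is increasing, and its energy density is decreasing. The second is obtained by a computation with the differential equation, under a condition on the metric \cite[Lemma 7]{CPS}. The condition fails on the hemisphere, which is treated by a Riccati comparison, an expansion at the pole and the monotonicity of the eigenvalue in the radius \cite[Theorems 28 and 29]{CPS}. Ghosh and Kachmar \cite{GK} rely on the same two facts in their extension to plane domains with a circular hole. For simply connected surfaces, Michetti, Provenzano and Savo \cite{MPS} have a different method, which combines the level lines of the Green function, the geometric isoperimetric inequality and a deformation of Sturm-Liouville problems.

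\smallskip

Our proof uses neither of the two facts. We continue $u$ by a constant from the radius $\rho$ at which $|u|$ is largest, wherever that is, and we subtract from the effective potential its value at $\rho$. The new energy density is non-negative inside the disk of radius $\rho$ and non-positive outside. So no domain carries more energy than this disk, while every domain of at least the same area carries at least as much mass.

\smallskip

Extension by a constant is Weinberger's idea, and continuation of a profile by its maximum is also familiar from the method of interior parallels (see e.g.\ \cite{ABG}). The closest earlier argument we know is that of Anoop, Bobkov and Dr\'abek \cite[end of Section 2]{ABD}, for the ordinary Laplacian on Euclidean domains with holes. They already avoid the monotonicity of the energy density, by comparing ``energy density minus eigenvalue times mass density'' with its boundary value. To do so they first prove that the radial eigenfunction is increasing and satisfies a further pointwise inequality. What we add is that the choice of $\rho$ and the shift of the potential make any such lemma unnecessary.

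\section{Notation and main results}\label{results}

Let $M$ be a surface of revolution with pole $x_0$. In polar coordinates $(r,t)$, $0<r<D$, its metric is $dr^2+\theta(r)^2dt^2$, where $\theta$ is smooth, positive on $(0,D)$, $\theta(0)=0$ and $\theta'(0)=1$. The choices $\theta=r$, $\sinh r$, $\sin r$ give $\mathbb R^2$, $\mathbb H^2$, $\mathbb S^2$. We write $B_R$ for the disk with center $x_0$ and radius $R<D$, and $|\cdot|$ for area or length. Domains are open and connected, and $\Delta=-{\rm div}\,\nabla$.

The Aharonov-Bohm potential with flux $\nu\in\mathbb R$ is $A=\nu\,dt$, and $\nabla^Aw=\nabla w-iwA$. The first magnetic Neumann and Steklov eigenvalues of a smooth bounded domain $\Omega$ are
$$
\lambda_1(\Omega,A)=\inf_w\frac{\int_\Omega|\nabla^Aw|^2}{\int_\Omega|w|^2},\qquad
\sigma_1(\Omega,A)=\inf_w\frac{\int_\Omega|\nabla^Aw|^2}{\int_{\partial\Omega}|w|^2}.
$$
Here $w$ ranges over the space $H^1_A(\Omega)$ of complex functions in $H^1_{\rm loc}(\Omega\setminus\{x_0\})$ with $w,\nabla^Aw\in L^2(\Omega)$. The pole need not belong to $\Omega$.

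\medskip

The main theorem is the following \cite[Theorems 1 and 2]{CPS}.

\begin{thm}\label{main}
Let $\Omega$ be a smooth bounded domain in $\mathbb R^2$, in $\mathbb H^2$, or in the hemisphere of $\mathbb S^2$ centered at $x_0$. If $|B_R|=|\Omega|$, then for every flux $\nu$
$$
\lambda_1(\Omega,A)\le\lambda_1(B_R,A).
$$
For $\nu\notin\mathbb Z$, the only case of equality is $\Omega=B_R$.
\end{thm}

We prove it in a more general form.

\begin{thm}\label{rev}
The conclusions of Theorem \ref{main} hold for every smooth domain $\Omega\subset B_L$ in a surface of revolution such that $\theta$ is non-decreasing on $(0,L)$.
\end{thm}

The corresponding result in \cite[Theorem 9]{CPS} has the further hypothesis $\theta'^2\ge\nu^2$ on $(0,R)$, for $\nu\in(0,\frac12]$.

\medskip

The remaining three inequalities of \cite{CPS} play no part in the proof of Theorem \ref{main}. They can be recovered quickly, and we include them for completeness. The first is \cite[Theorem 3]{CPS}, whose area restriction has since been removed in \cite{MPS}.

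\begin{thm}\label{sphere}
The conclusions of Theorem \ref{main} hold for every smooth simply connected domain $\Omega\subset\mathbb S^2$ with $|\Omega|\le2\pi$ and $-x_0\notin\Omega$.
\end{thm}

The next statement contains both the Brock and the Weinstock type inequalities \cite[Theorems 4 and 5]{CPS}.

\begin{thm}\label{steklov}
Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with outer boundary curve $\Gamma$. Then
$$
\sigma_1(\Omega,A)\le\frac{2\pi}{|\Gamma|}\,{\rm dist}(\nu,\mathbb Z)\le\sqrt{\frac{\pi}{|\Omega|}}\;{\rm dist}(\nu,\mathbb Z).
$$
For $\nu\notin\mathbb Z$, each of the two bounds equals $\sigma_1(\Omega,A)$ exactly when $\Omega$ is a disk centered at $x_0$.
\end{thm}

The maps $w\mapsto e^{ikt}w$, $k\in\mathbb Z$, and $w\mapsto\bar w$ preserve $|w|$ and $|\nabla^Aw|$ if the flux is changed to $\nu+k$ and $-\nu$ respectively. For $\nu=0$ the constants give $\lambda_1=\sigma_1=0$, and there is nothing to prove. We may therefore make the following

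\medskip

{\bf Assumption.} From now on, $0<\nu\le\frac12$.

\medskip

Section \ref{schr} contains the comparison argument, and Section \ref{appl} deduces Theorems \ref{main} and \ref{rev} from it. Theorems \ref{sphere} and \ref{steklov} are proved in Section \ref{compl}. The appendix proves the standard fact that a centered disk has a radial first eigenfunction.

\section{A comparison theorem for Schr\"odinger operators}\label{schr}

In this section $M$ may be a manifold of revolution of any dimension $n\ge2$. Let $V=V(r)\ge0$ be smooth for $r>0$. By a {\it radial Neumann eigenfunction} on $B_R$, with eigenvalue $\lambda$, we mean a real function $u=u(r)$, $u\not\equiv0$, continuous on $[0,R]$ and smooth on $(0,R]$, such that $\Delta u+Vu=\lambda u$ for $r>0$, $u'(R)=0$, and
\begin{equation}\label{energy}
\int_{B_R}|\nabla u|^2+Vu^2=\lambda\int_{B_R}u^2 .
\end{equation}
If $u'(\rho)=0$ for some $\rho\in(0,R)$, then \eqref{energy} holds on $B_R\setminus B_\rho$ by Green's formula. By subtraction, it holds on $B_\rho$ as well.

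\begin{thm}\label{comparison}
Let $V$ be non-increasing on $(0,L)$, and let $\Omega\subset B_L$ be a smooth domain with $|\Omega|\ge|B_R|$. Let $u$ be a radial Neumann eigenfunction on $B_R$, with eigenvalue $\lambda$, such that $|u(0)|<\max|u|$. Then there is a bounded real radial function $f$, not identically zero on $\Omega$, with
\begin{equation}\label{goal}
\int_\Omega|\nabla f|^2+Vf^2\le\lambda\int_\Omega f^2,
\end{equation}
and the inequality is strict unless $\Omega=B_R$.
\end{thm}

\begin{proof}
Let $\rho\in(0,R]$ be the first point at which $|u|$ attains its maximum, and normalize $u(\rho)=1$. Whether $\rho<R$ or $\rho=R$, we have $u'(\rho)=0$, so \eqref{energy} holds on $B_\rho$. With $W=V-V(\rho)$ and $\mu=\lambda-V(\rho)$, it becomes
$$
\int_{B_\rho}|\nabla u|^2+Wu^2=\mu\int_{B_\rho}u^2 .
$$
We have $W\ge0$ in $B_\rho$ and $W\le0$ in $B_L\setminus B_\rho$. In particular $\mu>0$, since $u$ is not constant on $B_\rho$.

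Let $f=u$ in $B_\rho$ and $f=1$ outside. Since $|\Omega|\ge|B_\rho|$ and $u^2<1$ in $B_\rho$,
\begin{equation}\label{mass}
\int_{B_\rho}u^2=|B_\rho|-\int_{B_\rho}(1-u^2)\le|\Omega|-\int_{\Omega\cap B_\rho}(1-u^2)=\int_\Omega f^2 .
\end{equation}
The function $|\nabla f|^2+Wf^2$ is non-negative in $B_\rho$ and non-positive in $\Omega\setminus B_\rho$. Hence
\begin{equation}\label{chain}
\int_\Omega|\nabla f|^2+Wf^2\le\int_{B_\rho}|\nabla u|^2+Wu^2=\mu\int_{B_\rho}u^2\le\mu\int_\Omega f^2 .
\end{equation}
Adding $V(\rho)\int_\Omega f^2$ to both sides gives \eqref{goal}.

Equality in \eqref{goal} forces equality in \eqref{mass}, that is, $|\Omega|=|B_\rho|$ and $|B_\rho\setminus\Omega|=0$. Then $\rho=R$ and, $\Omega$ being smooth, $\Omega=B_R$.
\end{proof}

Compared with \cite[Theorem 6]{CPS}, we assume neither a differential inequality between $V$ and the metric, nor that $u$ is positive and increasing.

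\section{Application to the magnetic Neumann problem}\label{appl}

From now on $V=\nu^2/\theta^2$. For a real function $f$ we have
\begin{equation}\label{real}
|\nabla^Af|^2=|\nabla f|^2+Vf^2 .
\end{equation}
All we need to know about the disk is the following consequence of separation of variables, which is proved in the appendix. In $\mathbb R^2$ the function in question is $J_\nu(\sqrt\lambda\,r)$.

\begin{lemma}\label{disk}
On $B_R$ there is a radial Neumann eigenfunction $u$ with eigenvalue $\lambda=\lambda_1(B_R,A)$ and $u(0)=0$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rev}]
If $\theta$ is non-decreasing on $(0,L)$, then $V$ is non-increasing there, and Theorem \ref{comparison} applies to the function $u$ of Lemma \ref{disk}. By \eqref{real} and \eqref{goal}, the resulting $f$ lies in $H^1_A(\Omega)$ and
$$
\lambda_1(\Omega,A)\le\frac{\int_\Omega|\nabla f|^2+Vf^2}{\int_\Omega f^2}\le\lambda_1(B_R,A).
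$$
The last inequality is strict unless $\Omega=B_R$. This proves Theorem \ref{rev}. Theorem \ref{main} is the case $\theta=r$ or $\theta=\sinh r$ with $L$ large, and $\theta=\sin r$ with $L=\pi/2$.
\end{proof}

\begin{rem}
The first step of \eqref{chain} discards the term $\int_{\Omega\setminus B_\rho}W$. Keeping it, and using $\rho\le R$ and $f^2\le1$, we get
$$
|\Omega|\big(\lambda_1(B_R,A)-\lambda_1(\Omega,A)\big)\ge\int_{\Omega\setminus B_R}\big(V(R)-V\big).
$$
In $\mathbb R^2$, put $\alpha=|\Omega\setminus B_R|/|\Omega|\le1$. The integrand increases with $r$, so the right-hand side is at least the integral over the annulus $R<r<R\sqrt{1+\alpha}$. This gives the stability estimate
$$
|\Omega|\big(\lambda_1(B_R,A)-\lambda_1(\Omega,A)\big)\ge\pi\nu^2\big(\alpha-\log(1+\alpha)\big)\ge\frac{\pi\nu^2}{4}\,\alpha^2 .
$$
\end{rem}

\section{Complements: the inequalities of Szeg\"o, Brock and Weinstock type}\label{compl}

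Here we use conformal transplantation, as in \cite{Sz,Ba,CPS}. There are two savings with respect to \cite{CPS}. On the sphere, the monotonicity of $u$ follows from Theorem \ref{comparison}. For the Steklov problem, filling the holes of $\Omega$ replaces the weighted isoperimetric inequality.

Let $U\subsetneq\mathbb C$ be a simply connected domain with a conformal metric, and let $x_0=0$. If $0\notin U$, then $e^{i\nu t}$ has a single-valued branch on $U$, whose magnetic gradient vanishes. The first eigenvalues of all subdomains of $U$ are then zero, and the inequalities below are strict. So let $0\in U$, and let $\Phi(z)=ze^{h(z)}$, with $h$ holomorphic, be a Riemann map of $U$ onto the unit disk. Then $s=\log|\Phi|<0$ and $\varphi=\arg\Phi=t+{\rm Im}\,h$ are conformal coordinates on $U\setminus\{0\}$. For real $g$ and $w=g(s)e^{-i\nu\,{\rm Im}\,h}$ we have
\begin{equation}\label{conf}
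dw-iwA=e^{-i\nu\,{\rm Im}\,h}(g'\,ds-i\nu g\,d\varphi),\qquad
\int_U|\nabla^Aw|^2=2\pi\int_{-\infty}^0(g'^2+\nu^2g^2)\,ds .
\end{equation}

\subsection{Simply connected domains of $\mathbb S^2$}

\begin{proof}[Proof of Theorem \ref{sphere}]
We have $R\le\pi/2$. Let $u$ and $\lambda$ be as in Lemma \ref{disk}. If $u'(R_1)=0$ with $0<R_1<R$, then $u$ is a radial Neumann eigenfunction on $B_{R_1}$, and Theorem \ref{comparison}, applied to the domain $B_R$, gives $\lambda_1(B_R,A)<\lambda$. This is absurd. Since $u(0)=0$, it follows that $u^2$ is strictly increasing.

By stereographic projection from $-x_0$ we may take $U=\Omega$. Write the metric as $p^2(ds^2+d\varphi^2)$. Let $a(s)$ be the area of $\{|\Phi|<e^s\}$, and let $r_\Omega(s)$ be the radius of the cap of that area, so that $a=2\pi(1-\cos r_\Omega)$. The Cauchy-Schwarz inequality and the spherical isoperimetric inequality give
\begin{equation}\label{iso}
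2\pi a'=2\pi\int_0^{2\pi}p^2\,d\varphi\ge\Big(\int_0^{2\pi}p\,d\varphi\Big)^2\ge a(4\pi-a),
\end{equation}
that is, $r_\Omega'\ge\sin r_\Omega$. Let $r_B$ solve $r_B'=\sin r_B$ with $r_B(0)=R$. Integrating $(\log\tan(r_\Omega/2))'\ge1$ from $s$ to $0$, we find $r_\Omega(s)\le r_B(s)$. Take $g=u\circ r_B$ in \eqref{conf}. The substitutions $r=r_B(s)$ and $r=r_\Omega(s)$ give, respectively,
$$
\int_\Omega|\nabla^Aw|^2=\lambda\int_{B_R}u^2,\qquad
\int_\Omega|w|^2=\int_{-\infty}^0u(r_B)^2a'\,ds\ge\int_{-\infty}^0u(r_\Omega)^2a'\,ds=\int_{B_R}u^2 .
$$
Hence $\lambda_1(\Omega,A)\le\lambda$.

If equality holds, then $r_\Omega=r_B$, so \eqref{iso} is a chain of equalities and $p=\sin r_B=r_B'$. The curves $\varphi={\rm const}$ then join $x_0$ to every point of $\Omega$ with length less than $R$. Thus $\Omega\subset B_R$, and the two smooth domains coincide because their areas agree.
\end{proof}

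\subsection{The Steklov problem}

\begin{proof}[Proof of Theorem \ref{steklov}]
Let $U\supset\Omega$ be the domain enclosed by $\Gamma$. Since $\Gamma$ is smooth, $\Phi$ extends to a diffeomorphism of the closures. Take $g=e^{\nu s}$ in \eqref{conf}. Then $|w|=1$ on $\Gamma$, and
$$
\sigma_1(\Omega,A)\,|\Gamma|\le\int_\Omega|\nabla^Aw|^2\le\int_U|\nabla^Aw|^2=2\pi\nu .
$$
The second bound follows from $|\Gamma|^2\ge4\pi|U|\ge4\pi|\Omega|$.

If either bound is attained, then $\Omega=U$, because $\nabla^Aw$ does not vanish, and $w$ is a minimizer. Its natural boundary condition is $\langle\nabla^Aw,N\rangle=\sigma_1w$, where $N$ is the outer unit normal. By \eqref{conf} this says that $\nu|\Phi'|=\sigma_1$ on $\Gamma$. The harmonic function $\log|\Phi'|$ is therefore constant, so $\Phi(z)=cz$ and $\Omega$ is a centered disk. Conversely, \eqref{parseval} and \eqref{sup} below give, for every $w\in H^1_A(B_R)$,
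$$
\int_{B_R}|\nabla^Aw|^2\ge2\pi\nu\sum_k|w_k(R)|^2=\frac\nu R\int_{\partial B_R}|w|^2 .
$$
So $\sigma_1(B_R,A)=\nu/R$, and both bounds are attained.
\end{proof}

\appendix

\section{Setting and the first eigenfunction of a disk}

\subsection{The form domain}

In \cite{CPS}, $H^1_A(\Omega)$ is defined as the closure of its smooth elements vanishing near $x_0$. This is the same space as ours. Indeed, $w$ is the limit of the bounded functions $w\min(1,n/|w|)$. A bounded function is the limit of its products with logarithmic cut-offs at $x_0$, since the Dirichlet integrals of these cut-offs tend to zero. Away from $x_0$ one mollifies as usual.

\subsection{Proof of Lemma \ref{disk}}

For $v\in H^1_{\rm loc}(0,R]$ put $E(v)=2\pi\int_0^R(|v'|^2+V|v|^2)\,\theta\,dr$, and let $\lambda$ be the infimum of $E(v)/\int_{B_R}v^2$ over real $v\ne0$ with $E(v)<\infty$. Expand $w\in H^1_A(B_R)$ as $\sum_kw_k(r)e^{ikt}$. As in \cite{LW}, Parseval's identity and $|k-\nu|\ge\nu$ give
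\begin{equation}\label{parseval}
\int_{B_R}|\nabla^Aw|^2=\sum_k\int_{B_R}\Big(|w_k'|^2+\frac{(k-\nu)^2}{\theta^2}|w_k|^2\Big)\ge\sum_kE(w_k)\ge\lambda\int_{B_R}|w|^2 .
\end{equation}
Together with \eqref{real}, this shows that $\lambda=\lambda_1(B_R,A)$.

Let $E(v)<\infty$. Since $2\nu|vv'|\le(|v'|^2+V|v|^2)\theta$, the function $|v|^2$ has a limit at $0$. The limit is zero, because $|v|^2/\theta$ is integrable and $\theta\sim r$. Hence
\begin{equation}\label{sup}
v(0)=0,\qquad 2\pi\nu\max|v|^2\le E(v).
\end{equation}
A normalized minimizing sequence is thus uniformly bounded, and it is bounded in $H^1(\varepsilon,R)$ for each $\varepsilon>0$. A subsequence converges pointwise and in $L^2(B_R)$, and by lower semicontinuity its limit $u$ is a minimizer. So $u$ satisfies \eqref{energy} and \eqref{sup}. Its Euler-Lagrange equation is $\Delta u+Vu=\lambda u$, a regular linear differential equation on $(0,R]$, with the natural boundary condition $u'(R)=0$. \qed

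\end{document}
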